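\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\title{Wagoner's Theorem by Sorting Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Epperlein's generalization of Wagoner's
  theorem: for a groupoid with a refinement structure, the analogue of
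  the space of Markov partitions is simply connected. The proof sorts a
  loop into splittings and amalgamations, moves the base point, and
  sorts again. Applied to a space of maps, the same argument gives
  contractibility without the extra hypotheses needed before.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By a theorem of Williams \cite{Wil73}, conjugacies between subshifts of
finite type are generated by elementary strong shift equivalences.
Wagoner \cite{Wag87,Wag90} determined the relations among these
generators: they all follow from commuting triangles. This presentation
underlies the counterexample of Kim and Roush \cite{KR99} to Williams'
conjecture; see \cite{BS20} for a survey. It rests on the simple
connectivity of the space of Markov partitions, whose original proof was
corrected by Badoian and Wagoner \cite{BW00}. Epperlein
\cite[Theorem 3.7]{Epp19} extended their argument to every groupoid with
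a refinement structure, and so to subshifts of finite type over finitely
generated groups.

The proof in \cite{Epp19} is the simplest one we know of. It first makes
the arrows of a loop alternate. It then builds an annulus from the
refinements of two and three consecutive vertices, verifies its arrows,
and repeats the construction until the refined stretches cover the whole
loop. Contractibility is proved there by a separate homological
argument, which follows \cite{Wag87} and uses the Freudenthal
subdivision and an induction on ranks. It needs an additional hypothesis
which can fail for subshifts over $\Z^2$
\cite[Theorem 8.1, Remark 8.3]{Epp19}.

We replace the annuli by one local move across two triangles, which
exchanges an amalgamation and a splitting. Sorting a loop with this move
produces a finest vertex. Sorting it again, now starting at that vertex,
makes it constant. We need no alternating form and no formula for the
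intermediate loops. The argument uses only two properties of refinement.
These pass to spaces of maps, so it also disposes of the higher homotopy
groups, with no additional hypothesis.

Several ingredients are borrowed. Contracting a loop through common
refinements is the idea of \cite{Wag87,BW00}, and the abstract setting
is that of \cite{Epp19}. The factorization of an elementary conjugacy
into a splitting and an amalgamation is due to Williams. Sorting a path
by completing squares is familiar from confluent rewriting \cite{New42}
and the calculus of fractions \cite{GZ67}, and Jeandel \cite{Jea26} uses
a move across two triangles to shorten strong shift equivalences. Our
description of higher homotopy groups by zigzags is in the spirit of
Larose and Tardif \cite{LT04}. For spaces with an everywhere defined
semilattice operation the vanishing of the homotopy groups is classical
(see \cite{Tay77}), but refinement is only a partial operation.

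Section~\ref{sec:classical} describes the idea for Markov partitions.
Section~\ref{sec:hug} contains the definitions and the complete proof of
the main theorem, and can be read on its own. In
Section~\ref{sec:markov} we verify its hypotheses for Markov shifts over
finitely generated groups. Section~\ref{sec:contractible} deduces
contractibility, using a form of simplicial approximation which is
proved in Appendix~\ref{sec:zigzag}.

\section{Splittings and amalgamations}
\label{sec:classical}

This section serves only as motivation. Let $(X,\sigma)$ be a two-sided
subshift of finite type. For Markov partitions $\CU$ and $\CV$ of $X$
write $\CU\to\CV$ if $\CU\vee\sigma^{-1}\CU$ refines $\CV$ and
$\CV\vee\sigma\CV$ refines $\CU$. This says that the two codings of $X$
differ by an elementary conjugacy. These arrows are the edges of the
space of Markov partitions.

Moving along an edge to a finer partition is a state splitting, and
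moving to a coarser one is an amalgamation. Every edge factors as
$\CU\to\CU\vee\CV\to\CV$, a splitting followed by an amalgamation. If we
pass from $\CU$ to $\CV$ by first amalgamating and then splitting, we
can again go through $\CU\vee\CV$ instead. So every path is homotopic to
one which first refines and then coarsens.

The point is that this process only forms common refinements of
partitions which are already on the path. If a loop starts at a
partition which refines all the others on it, the sorted loop cannot get
any finer than its starting point. It is therefore constant.

\section{Homotopically Unique Generation}
\label{sec:hug}

Let $\Gamma$ be a groupoid. A set $H$ of morphisms \emph{generates}
$\Gamma$ if it contains the identities and every morphism is a composite
of elements of $H\cup H^{-1}$. The \emph{nerve} $\NN(\Gamma,H)$ is the
$\Delta$-complex in which an $n$-simplex consists of objects
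$X_0,\dots,X_n$ and morphisms $\varphi_{ij}\in H$ from $X_i$ to $X_j$,
for $i<j$, with $\varphi_{jk}\circ\varphi_{ij}=\varphi_{ik}$. The
\emph{value} of an edge path is the composite of its edges, each
inverted if it is traversed backwards. A generating set $H$
\emph{homotopically uniquely generates} $\Gamma$ if edge paths with the
same value are homotopic. Homotopies of paths always fix the endpoints.

For a set $V$ with a reflexive relation $\to$, let $\Delta(V)$ be the
$\Delta$-complex whose $n$-simplices are the tuples $(v_0,\dots,v_n)$
with $v_i\to v_j$ for $i<j$. Entries may repeat. For an object $X$ let
$V_X$ be the set of morphisms with source $X$, and write
$\varphi\to\psi$ if $\psi\circ\varphi^{-1}\in H$. The analogue of the
space of Markov partitions is
\[
  \PP(\Gamma,H,X):=\Delta(V_X).
\]

\begin{defn}
  \label{def:refinement}
  Let $H$ generate $\Gamma$. A \emph{refinement structure} for
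  $(\Gamma,H)$ provides, for every $X$, an equivalence relation $\cong$
  on $V_X$ and a partial map $\delta$ from non-empty finite tuples in
  $V_X$ to $V_X$, subject to the following.
  \begin{itemize}
  \item[(R1)] If $\varphi\cong\varphi'$, $\psi\cong\psi'$ and
    $\varphi\to\psi$, then $\varphi'\to\psi'$.
  \item[(R2)] $\delta(\varphi)$ is defined and equivalent to $\varphi$.
  \item[(R3)] Permuting the arguments or dropping a repetition changes
    neither whether $\delta$ is defined nor the class of its value.
  \item[(R4)] Let $\delta$ be defined on tuples $t_1,\dots,t_k$ of equal
    length, with concatenation $t_1\cdots t_k$. If one of
    $\delta(\delta(t_1),\dots,\delta(t_k))$ and $\delta(t_1\cdots t_k)$
    is defined, then so is the other, and they are equivalent.
  \item[(R5)] $\delta(\varphi_1,\varphi_2,\varphi_3)$ is defined if
    $\varphi_1\leftarrow\varphi_2\to\varphi_3$ or
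    $\varphi_1\to\varphi_2\leftarrow\varphi_3$.
  \item[(R6)] If $\varphi\to\varphi'$ and $\psi\to\psi'$, then
    $\delta(\varphi,\psi)\to\delta(\varphi',\psi')$ whenever both sides
    are defined.
  \end{itemize}
\end{defn}

These are conditions (1)--(12) of \cite[Definition 3.5]{Epp19}.%
\footnote{The arguments and values of $\delta$ are declared there to lie
  in $H$, but $\delta$ is then applied to arbitrary vertices of
  $\PP(\Gamma,H,X)$, as it is here. This is necessary. For
  $\Gamma=\Z/5\Z$ and $H=\{0,1\}$ the maximum satisfies all conditions
  on $H$, yet $\PP(\Gamma,H,X)$ is homotopy equivalent to a circle.}
They say that $\delta$ behaves like the union of sets, and it is easier
to work with sets directly.

\begin{defn}
  A \emph{union structure} is a family $Q$ of sets with a reflexive
  relation $\to$ such that
  \begin{itemize}
  \item[(U1)] if $B\leftarrow A\to C$ or $B\to A\leftarrow C$, then
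    $A\cup B\cup C\in Q$;
  \item[(U2)] if $A\to A'$ and $B\to B'$, then $A\cup B\to A'\cup B'$
    whenever both unions lie in $Q$.
  \end{itemize}
\end{defn}

\begin{lem}
  \label{lem:sets}
  If $(\Gamma,H)$ has a refinement structure, then $\PP(\Gamma,H,X)$ is
  a retract of $\Delta(Q)$ for some union structure $Q$.
\end{lem}
\begin{proof}
  By (R3), whether $\delta(t)$ is defined, and its class, depend only on
  the set of entries of $t$. Let $Q$ consist of the finite sets
  $A\subseteq V_X$ for which it is defined, and choose $r(A)$ in the
  corresponding class. By (R2) we may take $r(\{\varphi\})=\varphi$.
  Declare $A\to B$ if $r(A)\to r(B)$. By (R1), we may replace $r(A)$
  here by $\delta(t)$ for any tuple $t$ listing $A$. Finitely many sets
  can be listed, with repetitions, by tuples of equal length. So (R4)
  turns (R5) into (U1) and (R6) into (U2). The maps
  $\varphi\mapsto\{\varphi\}$ and $r$ preserve arrows and give the
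  inclusion and the retraction.
\end{proof}

Fix a union structure $Q$. A \emph{step} is an edge of $\Delta(Q)$
traversed in either direction. A step from $A$ to $B$ is a
\emph{splitting} if $A\subseteq B$ and an \emph{amalgamation} if
$A\supseteq B$, whichever way its arrow points.

\begin{lem}
  \label{lem:exchange}
  Let $p$ be a path from $B$ to $C$ which is either a single step or an
  amalgamation followed by a splitting. Then $D:=B\cup C$ lies in $Q$,
  and $p$ is homotopic to a splitting from $B$ to $D$ followed by an
  amalgamation from $D$ to $C$.
\end{lem}
\begin{proof}
  We may reverse $p$, and we may reverse all arrows of $Q$. This leaves
  three cases, in which $p$ is the lowest path from $B$ to $C$ and
  $A\subseteq B\cap C$.
  \begin{center}
    \begin{tikzcd}[sep=small]
      & D \arrow[dr] & \\
      B \arrow[ur] \arrow[rr] & & C \\
      & \phantom{A} &
    \end{tikzcd}
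    \qquad
    \begin{tikzcd}[sep=small]
      & D \arrow[dr] & \\
      B \arrow[ur] \arrow[rr] \arrow[dr] & & C \\
      & A \arrow[ur] &
    \end{tikzcd}
    \qquad
    \begin{tikzcd}[sep=small]
      & D & \\
      B \arrow[ur] & & C \arrow[ul] \\
      & A \arrow[ul] \arrow[ur] \arrow[uu] &
    \end{tikzcd}
  \end{center}
  The triangles give the homotopy once we know that the arrows exist.

  If $p$ is $B\to C$, then (U1) applied to $B\leftarrow B\to C$ gives
  $D\in Q$, and (U2) gives $B=B\cup B\to D\to C\cup C=C$.

  If $p$ is $B\to A\to C$, then (U2) gives $B=B\cup A\to A\cup C=C$, and
  the first case applies to this edge.

  If $p$ is $B\leftarrow A\to C$, then $D\in Q$ by (U1). By (U2) each of
  $A=A\cup A$, $B=B\cup A$ and $C=A\cup C$ has an arrow to $B\cup C$.
\end{proof}

\begin{lem}
  \label{lem:sort}
  Every loop in $\Delta(Q)$ is null-homotopic.
\end{lem}
\begin{proof}
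  By Lemma~\ref{lem:exchange} we can deform the loop into a word in
  splittings and amalgamations, and sort this word by adjacent exchanges
  until all splittings come first. (A step from a set to itself keeps
  the type with which it was introduced.) The sorted loop climbs to a
  set $M$ and then descends, so all its vertices are subsets of $M$.

  Start the loop at $M$ instead, and sort again. Exchanges only create
  unions of existing vertices, so all vertices are still subsets of $M$.
  But now the loop climbs from $M$ and descends back to $M$, so all
  vertices also contain $M$. Hence the loop uses only the edge $(M,M)$,
  which is null-homotopic because of the triangle $(M,M,M)$.
\end{proof}

The main theorem of \cite{Epp19} follows at once.

\begin{thm}
  \label{thm:main}
  Let $(\Gamma,H)$ have a refinement structure. Then $\PP(\Gamma,H,X)$
  is simply connected for every object $X$, and $H$ homotopically
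  uniquely generates $\Gamma$.
\end{thm}
\begin{proof}
  The complex is connected because $H$ generates, and it is simply
  connected by Lemmas~\ref{lem:sets} and~\ref{lem:sort}. Consider the
  map
  \begin{equation}
    \label{eq:projection}
    \PP(\Gamma,H,X)\longrightarrow\NN(\Gamma,H),\qquad
    (\varphi_0,\dots,\varphi_n)\longmapsto
    (\varphi_j\circ\varphi_i^{-1})_{i<j}.
  \end{equation}
  An edge path which starts at $X$ and has value $\varphi$ lifts to a
  path from $\id_X$ to $\varphi$, through the values of its initial
  segments. Any two such lifts are homotopic, hence so are their images.
\end{proof}

The triangles of $\NN(\Gamma,H)$ commute, so homotopic edge paths have
the same value. Taking values is therefore an isomorphism from the
fundamental groupoid of $\NN(\Gamma,H)$, based at the vertices, onto
$\Gamma$.

\section{Markov shifts on finitely generated groups}
\label{sec:markov}

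For completeness we derive the application in \cite[Section 4]{Epp19}.
Let $\CG$ be a group with a finite generating set $S$ containing the
identity $e$. Given a finite alphabet $K$ and a set of allowed patterns
in $K^S$, the configurations $x\in K^\CG$ for which $(x_{gs})_{s\in S}$
is allowed for all $g\in\CG$ form an \emph{$S$-Markov shift}. Let
$\Gamma$ be the groupoid of $S$-Markov shifts over the alphabets
$\{1,\dots,k\}$, whose morphisms are the homeomorphisms commuting with
left translation by $\CG$. By compactness every morphism $\varphi$ has a
finite \emph{neighborhood} $T\subseteq\CG$, meaning that $x|_T$
determines $\varphi(x)_e$. Let $H$ consist of the morphisms with
neighborhood $S$ whose inverse has neighborhood $S^{-1}$. For
$\varphi,\psi\in V_X$ we then have $\varphi\to\psi$ if and only if
\begin{equation}
  \label{eq:arrow}
  \varphi(x)|_S \text{ determines } \psi(x)_e
  \quad\text{and}\quad
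  \psi(x)|_{S^{-1}} \text{ determines } \varphi(x)_e .
\end{equation}

Write $\varphi\cong\psi$ if $\varphi(x)_e$ and $\psi(x)_e$ determine each
other, that is, if the two maps differ by a renaming of symbols. Such
vertices are adjacent. Put
\[
  (\varphi_1\star\dots\star\varphi_n)(x)_g
  :=(\varphi_1(x)_g,\dots,\varphi_n(x)_g).
\]
We tacitly number the symbols of product alphabets. The first lemma is
the higher block argument of Williams; compare
\cite[Theorem 7.1.2]{LM95} and \cite[Theorem 4.6]{Epp19}.

\begin{lem}
  $H$ generates $\Gamma$.
\end{lem}
\begin{proof}
  We have to join any $\varphi,\psi\in V_X$ by an edge path. Let
  $B_n=(S\cup S^{-1})^n$ and $\psi^{[n]}(x)_g=(\psi(x)_{gt})_{t\in B_n}$.
  We claim that if $\varphi(x)_e$ determines $\psi(x)_e$, then
  $\varphi\star\psi^{[n]}$ lies in $V_X$ and is joined to $\varphi$.

  Starting from $\varphi$, add the coordinates $\psi(x)_{gt}$ with
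  $t\in B_n\setminus\{e\}$ one at a time, in order of word length. Each
  $t$ equals $st'$ with $s\in S\cup S^{-1}$ and $t'$ shorter. So the
  current map $\chi$ is replaced by
  \[
    \chi'(x)_g=\bigl(\chi(x)_g,\,c(\chi(x)_{gs})\bigr)
  \]
  for some function $c$ of symbols. As $\{g,gs\}$ lies in a left
  translate of $S$, the image of $\chi'$ is again $S$-Markov. By
  \eqref{eq:arrow} we have $\chi\to\chi'$ if $s\in S$, and
  $\chi'\to\chi$ if $s\in S^{-1}$. This proves the claim.

  In general, choose $m$ such that $\varphi^{[m]}(x)_e$ determines
  $\psi(x)_e$, and then $n$ such that $\psi^{[n]}(x)_e$ determines
  $\varphi^{[m]}(x)_e$. The claim joins $\varphi$ to $\varphi^{[m]}$,
  then $\varphi^{[m]}$ to $\varphi^{[m]}\star\psi^{[n]}\cong\psi^{[n]}$,
  and finally $\psi$ to $\psi^{[n]}$.
\end{proof}

\begin{lem}
  Let $\delta(\varphi_1,\dots,\varphi_n)$ be
  $\varphi_1\star\dots\star\varphi_n$ whenever the image of this map is
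  $S$-Markov. Together with $\cong$ this is a refinement structure.
\end{lem}
\begin{proof}
  Up to renaming symbols, $\star$ is associative, commutative and
  idempotent. This gives (R2)--(R4), while (R1) and (R6) can be read off
  from \eqref{eq:arrow}. In the situation of (R5), let $Y_i$ be the
  target of $\varphi_i$. The image of
  $\varphi_1\star\varphi_2\star\varphi_3$ is cut out of
  $Y_1\times Y_2\times Y_3$ by two equations $y_j=h(y_i)$ with $h\in H$.
  Since $e\in S$, these are conditions on the patterns seen on the
  translates of $S$.
\end{proof}

Theorem~\ref{thm:main} now gives the following.

\begin{cor}
  \label{cor:markov}
  $\Aut(X)$ is isomorphic to $\pi_1(\NN(\Gamma,H),X)$ for every
  $S$-Markov shift $X$.
\end{cor}

For $\CG=\Z$ and $S=\{0,1\}$ this is Wagoner's theorem. Its translation
into matrices and the variant for $G$-SFTs
\cite[Sections 5 and 6]{Epp19} do not depend on how
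Theorem~\ref{thm:main} is proved, and we do not repeat them.

\section{Contractibility of $\PP(\Gamma,H,X)$}
\label{sec:contractible}

We return to arbitrary groupoids. The next theorem is proved in
\cite[Theorem 8.1]{Epp19} under the assumptions that $H$ is countable
and that $\varphi\to\psi\to\varphi$ implies $\varphi\cong\psi$. Neither
is needed.

\begin{thm}
  \label{thm:contractible}
  If $(\Gamma,H)$ has a refinement structure, then $\PP(\Gamma,H,X)$ is
  contractible for every object $X$.
\end{thm}

\begin{cor}
  In this situation the component of $X$ in $\NN(\Gamma,H)$ is a
  classifying space for $\Aut(X)$. In particular this holds for every
  $S$-Markov shift over a finitely generated group.
\end{cor}
\begin{proof}
  $\Aut(X)$ acts on $\PP(\Gamma,H,X)$ by precomposition and permutes the
  simplices freely. The map \eqref{eq:projection} identifies the
  quotient with the component of $X$, which therefore has a contractible
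  covering space with deck group $\Aut(X)$.
\end{proof}

To prove the theorem we regard a sphere as a loop in a space of maps.
Let $V$ be a set with a reflexive relation. The simplices of $\Delta(V)$
form a simplicial set whose degeneracies repeat an entry, and we write
$|V|$ for its realization. A \emph{homomorphism} is a map $f$ which
preserves arrows; it induces a continuous map $|f|$. Arrows in a product
are defined coordinatewise. We use two standard facts. The quotient map
$\Delta(V)\to|V|$ is a homotopy equivalence
\cite[Proposition 2.1]{RS71}, and $|V\times W|=|V|\times|W|$ for every
finite poset $W$ \cite{Mil57}.

Let $Z_n$ be the zigzag poset $0\to1\leftarrow2\to\dots\leftarrow2n$.
Then $|Z_n^d|$ is a $d$-dimensional cube. The \emph{boundary} of $Z_n^d$
consists of the points with some coordinate equal to $0$ or $2n$. The
following lemma is proved in Appendix~\ref{sec:zigzag}.

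\begin{lem}
  \label{lem:zigzag}
  Let $v\in V$ and $d\geq1$. Every class in $\pi_d(|V|,v)$ is
  represented by $|f|$ for some $n$ and some homomorphism
  $f\colon Z_n^d\to V$ which equals $v$ on the boundary.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
  By Theorem~\ref{thm:main}, Lemma~\ref{lem:sets} and Whitehead's
  theorem, it suffices to show that $\pi_d(|Q|,A)=0$ for every union
  structure $Q$, every $A\in Q$ and every $d\geq2$. Represent a class by
  $f\colon Z_n\times W\to Q$ as in Lemma~\ref{lem:zigzag}, where
  $W=Z_n^{d-1}$.

  Let $\Omega$ be the set of homomorphisms $W\to Q$ which equal $A$ on
  the boundary. Write $g\to g'$ if $g(w)\to g'(w')$ whenever $w\to w'$.
  This relation is reflexive. Identify $g$ with the set
  $\{(w,a)\mid a\in g(w)\}$, so that unions are taken pointwise. Then
  $\Omega$ is a union structure. Indeed, (U2) is inherited directly. If
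  $h\leftarrow g\to k$ or $h\to g\leftarrow k$, then $g\cup h$ and
  $g\cup h\cup k$ take values in $Q$ by (U1). By (U2) first $g\cup h$
  and then $(g\cup h)\cup k$ is a homomorphism, and both equal $A$ on
  the boundary.

  The homomorphism $F\colon Z_n\to\Omega$, $F(i)=f(i,\cdot)$, defines a
  loop based at the constant map $\underline{A}$. By
  Lemma~\ref{lem:sort} this loop is null-homotopic. Evaluation
  $\ev\colon\Omega\times W\to Q$ is a homomorphism, and
  \[
    |f|=\lvert\ev\rvert\circ(|F|\times\id_{|W|}).
  \]
  The map $\lvert\ev\rvert$ sends $|\Omega|\times\partial|W|$ and
  $\{\underline{A}\}\times|W|$ to $A$. So a based null-homotopy of $|F|$
  gives a null-homotopy of $|f|$ relative to the boundary of the cube.
\end{proof}

\appendix

\section{The Zigzag Subdivision}
\label{sec:zigzag}

Lemma~\ref{lem:zigzag} is the usual simplicial approximation argument,
carried out so as to respect arrows. See \cite{LT04} for closely related
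results on reflexive digraphs.

\begin{proof}[Proof of Lemma~\ref{lem:zigzag}]
  Let $L$ be the second barycentric subdivision of $\Delta(V)$. It is a
  simplicial complex \cite[Section 2.1]{Hat02}. In each subdivision we
  order the barycenters by the face relation, so the vertices of a
  simplex form a chain. Sending the barycenter of a simplex to its last
  vertex, twice, gives a map $\lambda$ from the vertices of $L$ to $V$
  with $\lambda(a)\to\lambda(b)$ for $a\leq b$. Straight lines in each
  simplex of $\Delta(V)$ give a homotopy, fixed at $v$, from the induced
  map $\lambda\colon L\to|V|$ to the quotient map. So the given class is
  represented by $\lambda\circ g$ for a continuous map
  $g\colon[0,1]^d\to L$ which sends the boundary to $v$.

  Cut $[0,1]^d$ into $n^d$ equal cubes. The cells of all dimensions,
  ordered by the face relation, form the poset $Z_n^d$, and $|Z_n^d|$ is
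  their barycentric subdivision. For a cell $z$, let $U_z$ be the union
  of the open cells $z'$ with $z\to z'$. Let $\Sigma(z)$ be the set of
  vertices of $L$ whose open star contains $g(U_z)$. By the Lebesgue
  number lemma we can choose $n$ so large that no $\Sigma(z)$ is empty.
  For every $u\in U_z$, the elements of $\Sigma(z)$ are vertices of the
  smallest simplex containing $g(u)$. Hence $\Sigma(z)$ has a largest
  element $m(z)$, and $m(z)=v$ on the boundary.

  If $z\to z'$, then $U_z\supseteq U_{z'}$, so
  $\Sigma(z)\subseteq\Sigma(z')$ and $m(z)\leq m(z')$. A point $u$ in
  the interior of a simplex $z_0\to\dots\to z_k$ of $|Z_n^d|$ lies in
  $U_{z_k}$. Thus $m(z_0),\dots,m(z_k)\in\Sigma(z_k)$ are vertices of
  the smallest simplex containing $g(u)$. It follows that $m$ is
  simplicial and that straight lines give a homotopy from $g$ to $m$
  relative to the boundary. Take $f=\lambda\circ m$.
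\end{proof}

\end{document}
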